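\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigorous Bounds on the Localization Exponent of the Insulator-Metal Transition in Hubbard Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a frequency $\mu$ inside the charge gap, the $T=0$ Green function decays over a length $\xi_l\sim|\mu-\mu_c|^{-\nu}$. For Hubbard models in any dimension, and at any $U$ for which the gap is open, we prove $1/z\le\nu\le1/2$ whenever the threshold of the spectral function rises at least as $q^z$ along one ray from one of its minima. The upper bound needs only the gap. Neither bound assumes a quasiparticle pole or a spin gap. A finite effective mass in a single direction therefore forces $\nu=1/2$, and the Monte Carlo value $\nu\simeq1/4$ for the 2D model can be asymptotic only if the mass is infinite in all directions at all minima. For the square lattice with strong dimerization, or with a strong staggered field $h$ and all but finitely many $U/h$, we prove that the mass is finite and obtain $\nu=1/2$ unconditionally.
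\end{abstract}

\maketitle

As the chemical potential $\mu$ of an insulator approaches the edge $\mu_c$ of the charge gap, an added electron tunnels over longer and longer distances. The zero-temperature Green function at frequency $\omega=\mu$ decays as $e^{-|r|/\xi_l}$, and the scaling theory of the transition \cite{Imada,RMP} postulates
\begin{equation}
\xi_l\sim\Delta^{-\nu},\qquad \nu z=1,\qquad \Delta=|\mu-\mu_c|,
\label{scale}
\end{equation}
with $z$ the dynamical exponent. Band theory gives $\nu=1/2$ at a parabolic edge \cite{Kohn}. For the square-lattice Hubbard model at $U/t=4$, Assaad and Imada \cite{AI} found $\nu=0.26\pm0.05$ by Quantum Monte Carlo (QMC) simulation. Together with compressibility data \cite{FAI}, this was taken as evidence for a universality class with $z=4$, and a very flat hole dispersion was later observed around $(\pi,0)$ \cite{AI99}. Simulations of the $t$-$J$ model confirm the flat region but place the minimum at $(\pi/2,\pi/2)$ \cite{Brunner}. On the rigorous side, Grover \cite{Grover} recently proved that the gap is open for $U>8(1+\sqrt2)t$, and that the imaginary-time Green function then decays exponentially in space. The usual clustering argument \cite{HK}, with $\Delta$ in the role of the gap, gives only $\nu\le1$, and we know of no rigorous lower bound on $\nu$ for a Mott insulator.

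In this letter we prove three statements. (I) Whenever the gap is open, $\nu\le1/2$. (II) If the spectral threshold rises at least as $q^z$ along one ray from one of its minima, then $\nu\ge1/z$. The relation $\nu z=1$ thus survives in general as an inequality,
\begin{equation}
1/z\;\le\;\nu\;\le\;1/2 ,
\label{main}
\end{equation}
and a finite mass in one direction fixes $\nu=1/2$. (III) The mass is finite in two families of interacting square-lattice models, where the exponent is therefore determined exactly. For the uniform model in zero field we do not prove that the mass is finite.

For independent particles, (I) is the improved Combes-Thomas estimate \cite{BCH}. Static correlation lengths have been related to the dispersion in harmonic lattices \cite{Schuch} and spin systems \cite{Zauner}, and bounded from above with Chebyshev polynomials in frustration-free models \cite{GH}. The idea behind (II), that analyticity constrains the edge of an energy-momentum spectrum, is familiar from field theory \cite{BB}.

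Our models live on $\mathbb Z^d$:
\begin{equation}
H=-\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}
+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big)
-\sum_xh_x(n_{x\uparrow}-n_{x\downarrow}).
\end{equation}
The hopping is real, symmetric and of finite range, with $t_{xx}=0$, and all couplings are periodic. The usual Hubbard model has $t_{xy}=t$ on nearest neighbors and $h_x=0$. Let $\langle\cdot\rangle$ be an infinite-volume ground state invariant under a lattice $\Gamma$ of translations with finite unit cell $\mathcal C$. A limit of ground states on tori and a N\'eel state are examples. With $s$ the real time, define
\begin{equation}
a_{xy}(s)=\sum_\sigma\langle\{c_{x\sigma}(s),c^\dagger_{y\sigma}\}\rangle=\int e^{-iEs}A_{xy}(dE),
\qquad
G_{xy}(\omega)=\int\frac{A_{xy}(dE)}{\omega-E}.
\end{equation}
The matrix $A_{xy}$ is positive and $A_{xx}$ has weight 2, so $|G_{xy}(\omega)|\le2/\mathrm{dist}(\omega,\mathrm{supp}\,A)$.

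We assume throughout that $A$ has no weight in $(-\mu_c,\mu_c)$, where $\mu_c>0$ is the lowest positive point of its support. Particle-hole symmetry centers the gap at zero; otherwise one shifts the origin of energy. As in Ref.~\cite{AI}, $\mu_c$ is the edge for adding one electron, and inside the gap $G$ is the time-ordered Green function. We set
\begin{equation}
\frac1{\xi_l(\omega)}=\liminf_{|x-y|\to\infty}\frac{-\ln|G_{xy}(\omega)|}{|x-y|},
\qquad
\bar\xi(\Delta)=\sup_{\mu_c-2\Delta\le\omega\le\mu_c-\Delta}\xi_l(\omega),
\end{equation}
and define $\nu$ by $\bar\xi\sim\Delta^{-\nu}$. The supremum guards against accidental cancellations at special frequencies. If $\xi_l$ obeys a power law, $\bar\xi$ obeys the same one.

The only dynamical input to (I) and (II) is a Lieb-Robinson bound \cite{LR},
\begin{equation}
|a_{xy}(s)|\le4e^{v|s|-|x-y|},\qquad v=8\max_x\sum_{x'}|t_{xx'}|\big(1+e^{|x-x'|}\big),
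\label{LR}
\end{equation}
whose standard proof we recall. Fix $B=c^\dagger_{y\sigma}$, and let $F_x(s)$ be the supremum of $\|\{O(s),B\}\|$ over odd operators $O$ on site $x$ with $\|O\|\le1$. The on-site terms of $H$ preserve this class. In the interaction picture only the hopping terms $T_x$ that contain $x$ act on $O$, so $F_x(s)\le2\delta_{xy}+2\int_0^{s}\|[T_x(s'),B]\|\,ds'$ for $s>0$. By the Leibniz rule the integrand is at most $4\sum_{x'}|t_{xx'}|(F_x+F_{x'})$. Gronwall's inequality for $\max_xe^{|x-y|}F_x$ gives (\ref{LR}) in any finite volume, and hence in the limit.

By (\ref{LR}), $a(k,s)=\sum_{r\in\Gamma}e^{-ik\cdot r}\sum_{y\in\mathcal C}a_{y+r,y}(s)$ is continuous in $(k,s)$. It is of positive type in $s$, being a limit of averages $\langle\{O(s),O^\dagger\}\rangle$ over wave packets $O$. It is therefore the Fourier transform of a positive measure $A(k,dE)$ of weight $2|\mathcal C|$, weakly continuous in $k$. The zone average of this measure has no weight in the gap, so by continuity no $A(k,\cdot)$ has. Let $\mathcal S$ be the closure of the set of $(k,E)$ with $E\in\mathrm{supp}\,A(k,\cdot)$. The \emph{threshold} is
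\begin{equation}
\mathcal E(k)=\min\{E>0:(k,E)\in\mathcal S\}.
\end{equation}
It is lower semicontinuous, and its minimum is $\mu_c$. It may be a pole or the bottom of a continuum.

A non-interacting example shows which $z$ matters in (\ref{main}). On the square lattice with $U=0$ and a staggered field $h$, as in Hartree-Fock theory, $\mathcal E(k)^2=h^2+4t^2(\cos k_1+\cos k_2)^2$. The threshold rises as $q^4$ along the axes from the minimum at $(\pi,0)$, but as $q^2$ along $(1,1)$ from the minimum at $(\pi/2,\pi/2)$. The best lower bound comes from the steepest ray. It gives $\nu=1/2$, the Hartree-Fock value noted in Ref.~\cite{AI}, in spite of the flat region.

We now turn to the interacting problem, beginning with the upper bound.

\medskip\noindent
(I) \emph{For all $|\mu|<\mu_c$,}
\begin{equation}
\xi_l(\mu)\le\frac{\Lambda}{\sqrt{\mu_c^2-\mu^2}},\qquad \Lambda=\sqrt{\mu_c^2+4v^2}.
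\label{upper}
\end{equation}

Put $r=|x-y|$. For $\mathrm{Im}\,\omega>0$ we have $G_{xy}(\omega)=-i\int_0^\infty e^{i\omega s}a_{xy}(s)\,ds$, and similarly in the lower half plane. Hence $|G_{xy}|\le4e^{-r}/v$ on the two lines $\mathrm{Im}\,\omega=\pm2v$. To carry this decay down to the gap, cut the plane along the real $\omega$ with $|\omega|\ge\mu_c$, and consider the positive harmonic function $\phi(\omega)=\mathrm{Re}\sqrt{\mu_c^2-\omega^2}$. It satisfies
\[
\phi^2\le\mu_c^2+(\mathrm{Im}\,\omega)^2,\qquad \phi^2\le\rho(\rho+2\mu_c),
\]
where $\rho$ is the distance from $\omega$ to the cuts.

Fix $0<\epsilon<\phi(\mu)$. The region $|\mathrm{Im}\,\omega|<2v$, $\phi>\epsilon$ stays at a positive distance $\rho_\epsilon$ from the cuts. In it, the function
\[
\ln|G_{xy}(\omega)|+r\,[\phi(\omega)-\epsilon]/\Lambda
\]
is subharmonic and bounded above. It is at most $\ln(4/v)$ on the two lines, because $\phi\le\Lambda$ there, and at most $\ln(2/\rho_\epsilon)$ where $\phi=\epsilon$. The maximum principle, in its Phragm\'en-Lindel\"of form, yields
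\[
|G_{xy}(\mu)|\le\max(4/v,\,2/\rho_\epsilon)\,e^{-r[\phi(\mu)-\epsilon]/\Lambda}.
\]
Letting $r\to\infty$ and then $\epsilon\to0$ proves (\ref{upper}).

The lower bound comes from exchanging the roles of frequency and momentum. Decay in space means analyticity in $k$, and we show that this is incompatible with a threshold that rises too quickly.

\medskip\noindent
(II) \emph{Let $0<\Delta\le\mu_c/5$ and $0<\kappa<1/\bar\xi(\Delta)$. For every $k_0$ with $\mathcal E(k_0)=\mu_c$ and every unit vector $\hat u$,}
\begin{equation}
\min_{\kappa/6\le q\le\kappa}\mathcal E(k_0+q\hat u)<\mu_c+7\Delta .
\label{lower}
\end{equation}

We use two standard facts. Hartogs' lemma \cite{Hormander} states that if a sequence of subharmonic functions is uniformly bounded above on an open set, with $\limsup\le b$ at each point, then on any compact subset it is eventually below $b+\epsilon$. The two-constants theorem \cite{Ransford} states that if an analytic function is bounded by $M$ in a domain and by $M'$ on a part of the boundary, then it is bounded by $M^{1-\eta}M'^{\,\eta}$ at a point from which that part has harmonic measure $\eta$.

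The first step is to make the decay uniform in frequency. Let $W=[\mu_c-2\Delta,\mu_c-\Delta]$, let $I=[\omega_0-w,\omega_0+w]$ lie in the interior of $W$, and choose $\kappa<\kappa'<\kappa''<1/\bar\xi(\Delta)$. Modulo $\Gamma$, the pairs $x\ne y$ form a sequence with $|x-y|\to\infty$. The functions
\[
u_{xy}(\omega)=|x-y|^{-1}\ln\big(\Delta|G_{xy}(\omega)|/2\big)
\]
are subharmonic and nonpositive on the disc with diameter $W$, and $\limsup u_{xy}\le-\kappa''$ at each point of $W$. In either half disc, $u_{xy}(\omega)$ is at most the integral of $u_{xy}$ over $W$ against the harmonic measure $m_\omega$. Fatou's lemma gives $\limsup u_{xy}(\omega)\le-\kappa''m_\omega(W)$. Since $m_\omega(W)\to1$ uniformly as $\omega$ approaches $I$, Hartogs' lemma applies in a neighborhood of $I$ and gives
\begin{equation}
\sup_{\omega\in I}|G_{xy}(\omega)|\le Ce^{-\kappa'|x-y|}.
\label{unif}
\end{equation}

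Next let $G(k,\omega)$ be formed from $G_{xy}$ as $a(k,s)$ is from $a_{xy}$, and consider its Chebyshev coefficients on $I$,
\begin{equation}
M_n(k)=-\frac1\pi\int_0^\pi\cos(n\theta)\,G(k,\omega_0+w\cos\theta)\,d\theta .
\end{equation}
By (\ref{unif}) they are analytic in $k$, and for $|\mathrm{Im}\,k|\le\kappa$ they are bounded by a constant $M$ independent of $n$. For real $k$ we have $G(k,\omega)=\int A(k,dE)/(\omega-E)$. For odd $n$ the $\theta$ integral gives
\begin{equation}
M_n(k)=\int A(k,dE)\,\frac{e^{-n\gamma(E)}}{w\sinh\gamma(E)},\qquad
\cosh\gamma(E)=\frac{|E-\omega_0|}{w}.
\label{moment}
\end{equation}
The integrand is positive on both sides of the gap, so there are no cancellations.

Suppose now that (\ref{lower}) fails. Set $\gamma_0=\mathrm{arccosh}\,3$, so that $\cosh2\gamma_0=17$. In the limit $I\to W$ we have $\gamma(\mu_c)=\gamma_0$, while $\gamma(E)\ge2\gamma_0$ both for $E\ge\mu_c+7\Delta$ and for $E\le-\mu_c$. The last bound uses $\Delta\le\mu_c/5$. By the definition of $\mathcal S$, there are points $(k',E')$ arbitrarily close to $(k_0,\mu_c)$ with $E'\in\mathrm{supp}\,A(k',\cdot)$. Given $\epsilon>0$, lower semicontinuity of $\mathcal E$ lets us choose $I$ and $(k',E')$ such that
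\[
\gamma(E')\le\gamma_0+\epsilon,\qquad
\gamma\ge2\gamma_0-\epsilon\ \text{ on }\ \mathrm{supp}\,A(k'+q\hat u,\cdot)\ \text{ for all } q\in[\kappa/6,\kappa].
\]
By (\ref{moment}), along odd $n$,
\begin{equation}
\liminf_{n\to\infty}M_n(k')^{1/n}\ge e^{-\gamma_0-\epsilon},\qquad
\max_{\kappa/6\le q\le\kappa}M_n(k'+q\hat u)\le Ce^{-n(2\gamma_0-\epsilon)}.
\label{two}
\end{equation}

Apply the two-constants theorem to $\zeta\mapsto M_n(k'+\zeta\hat u)$ on the disc $|\zeta|<\kappa$ slit along $[\kappa/6,\kappa)$. The map
\[
\zeta\mapsto\Big[\frac{24}{49}-\frac{4\kappa\zeta}{(\kappa+\zeta)^2}\Big]^{1/2}
\]
sends this domain to the right half plane, the center to $\sqrt{24}/7$, and the slit to the segment between $\pm5i/7$. The harmonic measure of the slit from the center is thus $\eta=(2/\pi)\arctan(5/\sqrt{24})>1/2$. We obtain $M_n(k')\le C'e^{-n\eta(2\gamma_0-\epsilon)}$. Comparison with (\ref{two}) requires $\gamma_0+\epsilon\ge\eta(2\gamma_0-\epsilon)$, which is false for small $\epsilon$. This proves (II).

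The bounds (\ref{main}) follow at once. Suppose that
\begin{equation}
\mathcal E(k_0+q\hat u)\ge\mu_c+bq^z\qquad(0<q\le q_0)
\label{ray}
\end{equation}
for one minimum $k_0$, one direction $\hat u$ and some $b>0$. For small $\Delta$, the choice $\kappa=6(7\Delta/b)^{1/z}$ violates (\ref{lower}), so this $\kappa$ is at least $1/\bar\xi$. With (I) we find
\begin{equation}
\frac16\Big(\frac{b}{7\Delta}\Big)^{1/z}\le\bar\xi(\Delta)\le\frac{\Lambda}{\sqrt{\mu_c\Delta}} .
\label{both}
\end{equation}
In particular $z\ge2$. A finite mass $m$ along the ray means $z=2$ and $b=1/2m$, and then $\bar\xi$ lies between two constant multiples of $\Delta^{-1/2}$. Conversely, $\bar\xi\le C\Delta^{-1/4}$ implies that along every ray from every minimum, each small interval $[\kappa/6,\kappa]$ contains a $q$ with $\mathcal E-\mu_c\le C'q^4$.

Statement (II) also shows that $\bar\xi\to\infty$ unless the threshold is constant over the whole zone. To see this, take a momentum with $\mathcal E>\mu_c$, let $k_0$ be the nearest minimum, and let $\hat u$ point from $k_0$ to that momentum. For any small $\kappa$ the left side of (\ref{lower}) exceeds $\mu_c$, so $\bar\xi(\Delta)\ge1/\kappa$ once $\Delta$ is small enough.

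Condition (\ref{ray}) is compatible with gapless spin excitations. If a carrier of mass $m$ shares its momentum with neutral modes of velocity $c$, the lowest total energy above $\mu_c$ is
\begin{equation}
\min_p\Big[\frac{p^2}{2m}+c|q-p|\Big]=\frac{q^2}{2m}\qquad(|q|\le mc).
\label{landau}
\end{equation}

We next verify (\ref{ray}) for two interacting square-lattice models at half filling. The first is an antiferromagnet whose order is pinned by a field. The second is a dimerized model, a class proposed for study in Ref.~\cite{AI}.

\medskip\noindent
(III) \emph{In the infinite-volume limit of the torus ground states, $\bar\xi$ lies between two constant multiples of $\Delta^{-1/2}$ as $\Delta\to0$ in the following cases.}

\emph{(a) The nearest-neighbor hopping is $t$ and $h_x=(-1)^{x_1+x_2}h$ with $h>0$. Here $U/h\ge0$ lies outside a fixed finite set and $0<t<t_0(U,h)$.}

\emph{(b) $h_x=0$, and the hopping is $t>0$ between $(2j_1,j_2)$ and $(2j_1+1,j_2)$ and $t'$ on all other nearest-neighbor bonds. Here $U\ge0$ is arbitrary and $0<t'<t_0'(U,t)$.}
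\medskip

Write $H=H_0+\lambda\sum_\ell V_\ell$, where $H_0$ acts within cells and $\ell$ runs over pairs of adjacent cells. The cells are sites in (a), with $\lambda=t$, and dimers in (b), with $\lambda=t'$. Each cell has a unique ground state and a gap $g>0$. Let $\Omega$ be the product of these ground states, with its energy set to zero. In the sector with one extra down electron, the lowest level $e_*$ of $H_0$ has one state $|j\rangle$ for each $j\in\Gamma$. In (a) this is a doubly occupied site on the up sublattice, with $e_*=U/2+h$. In (b) it is a dimer in its lowest three-electron state, with $e_*=\sqrt{U^2/4+4t^2}-t$.

We first show that for small $\lambda$ the threshold is an analytic band, given by perturbation theory. We use the method of Kirkwood and Thomas \cite{KT}, as developed for quasiparticles of spin systems in Refs.~\cite{DK,Yarotsky}, and include the argument because we need it for fermions. We work on a torus, and all constants are independent of its size.

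Let $\alpha$ assign an excited eigenstate to each cell of a set $X_\alpha$. Let $B_\alpha$ be the ordered product of the corresponding operators $|\text{excited}\rangle\langle\text{ground}|$. The vectors $B_\alpha\Omega$ form an orthonormal eigenbasis of $H_0$, with energies $E_\alpha\ge g|X_\alpha|$. The $B_\alpha$ commute or anticommute according to their fermion parity, and $B_\alpha B_\beta=0$ if their supports overlap. We seek the ground state as $e^S\Omega$, with $S=\sum_{\alpha\ne\emptyset}S_\alpha B_\alpha$ even, in the norm
\[
\|S\|=\max_j\sum_{\alpha:\,j\in X_\alpha}E_\alpha e^{D_\alpha}|S_\alpha| .
\]
Here $D_\alpha$ is the size of the smallest connected set of cells containing $X_\alpha$. With $\tilde V_\ell=e^{-S}V_\ell e^S$, we have $e^{-S}He^S=H_0+\sum_\alpha E_\alpha S_\alpha B_\alpha+\lambda\sum_\ell\tilde V_\ell$. Thus $e^S\Omega$ is an eigenvector if
\begin{equation}
E_\alpha S_\alpha=-\lambda\sum_\ell\langle B_\alpha\Omega|\tilde V_\ell|\Omega\rangle\qquad(\alpha\ne\emptyset).
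\label{KT}
\end{equation}

Only terms of $S$ that meet $\ell$ enter $\tilde V_\ell$, and the product of any three of them vanishes. Hence $\tilde V_\ell$ is a sum of products of $V_\ell$ with at most four factors $S_{\alpha_i}B_{\alpha_i}$, each meeting $\ell$. Such a product maps $\Omega$ to a bounded number of basis vectors $\alpha$, which have $X_\alpha\subset\ell\cup\bigcup_iX_{\alpha_i}$ and $D_\alpha\le2+\sum_iD_{\alpha_i}$. A given cell of $X_\alpha$ lies either in $\ell$, which leaves a bounded number of choices for $\ell$, or in some $X_{\alpha_i}$, which leaves at most $CE_{\alpha_i}/g$. The sum of $e^{D_{\alpha_i}}|S_{\alpha_i}|$ over each remaining factor is at most $2\|S\|/g$. On the ball $\|S\|\le1$, Eq.~(\ref{KT}) therefore defines a map whose size and Lipschitz constant are at most $C|\lambda|$. For small complex $\lambda$ it has a unique fixed point. This fixed point is analytic in $\lambda$, is invariant under $\Gamma$, and conserves both spin populations.

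Let $E_0$ be the eigenvalue so obtained, and write $\tilde H=e^{-S}He^S-E_0=H_0+\lambda Y$. Since $\tilde H\Omega=0$ and $B_\beta$ commutes with $S$,
\[
YB_\beta\Omega=\sum_{\ell\cap X_\beta\ne\emptyset}[\tilde V_\ell,B_\beta]\,\Omega .
\]
Use the $\ell^1$ norm in which $B_\alpha\Omega$ has weight $e^{R_\alpha}$, with $R_\alpha$ the largest graph distance from the origin to a cell of $X_\alpha$, and $R_\emptyset=0$. Each product above raises $R$ by at most $1+\sum_iD_{\alpha_i}$. The same counting then gives $\|YB_\beta\Omega\|\le CE_\beta\|B_\beta\Omega\|$. In any sector, the Neumann series for $(\omega-\tilde H)^{-1}$ thus converges in this norm when
\begin{equation}
C|\lambda|\,\sup_\beta\frac{E_\beta}{|\omega-E_\beta|}<1 .
\label{neumann}
\end{equation}
For small $\lambda$ this holds for all $\omega<0$ and on a small circle around $0$, so $e^S\Omega$ is the unique ground state. In the sector with one extra down electron, it holds on a fixed small circle around $e_*$ and for all real $\omega$ below that circle.

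The spectral projection $\Pi$ of this circle has rank one at each momentum, as it does at $\lambda=0$. The eigenvalue is therefore
\begin{equation}
\varepsilon(k)=\frac{\sum_je^{-ik\cdot j}\langle j|\tilde H\Pi|0\rangle}{\sum_je^{-ik\cdot j}\langle j|\Pi|0\rangle},
\end{equation}
where $|0\rangle$ has the excitation at the origin. The weighted bound shows that both sums are analytic and uniformly bounded for $|\mathrm{Im}\,k|<1/2$ and small $|\lambda|$, and that the denominator is $1+O(\lambda)$. Their terms of order $\lambda^n$ involve only cells within distance $n$ of the origin. Hence $\varepsilon$ converges, as the torus grows, to a function analytic in $(k,\lambda)$.

By symmetry, an extra up electron has the same band, and the removal spectrum is its mirror image. So at positive energies up to the top of the circle, $A(k,\cdot)$ is concentrated at $\varepsilon(k)$. By (\ref{LR}) this remains true in infinite volume. It remains to see that the band has weight. As $\lambda\to0$, the variational principle forces the ground state to converge locally to $\Omega$. By (\ref{LR}), $a(k,s)$ then tends to its $\lambda=0$ value uniformly in $k$. At $\lambda=0$ the measure has an atom at $e_*$ whose weight is positive and independent of $k$. For small $\lambda$ the band thus has positive weight at every $k$, and $\mathcal E=\varepsilon$.

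To prove (III), it now suffices to find a direction of positive curvature at a minimum of $\varepsilon$. In case (b), first-order perturbation theory gives
\[
\varepsilon(k)=e_*+t'Z\,(2\cos2k_1-4\cos k_2)+O(t'^2).
\]
Here $Z>0$ is the squared amplitude for reaching the three-electron state by adding an electron on one site of the dimer. Every minimum lies near $k_2=0$, where $\partial^2\varepsilon/\partial k_2^2>0$. This proves (b).

Case (a) is more delicate, because the leading order reproduces the flat Hartree-Fock band. At second order, a down electron first hops to the final site and the hole it leaves is then filled from the initial site. The intermediate state costs an extra $2e_*$, and
\begin{equation}
\varepsilon(k)=e_*+t^2\Big[\mathrm{const}+\frac2{e_*}(\cos k_1+\cos k_2)^2\Big]+O(t^3).
\label{second}
\end{equation}
Since $\varepsilon$ is even and periodic in each $k_i$, it equals $f(p_1,p_2)$ with $p_i=\cos k_i$ and $f$ analytic near $[-1,1]^2$. By (\ref{second}), $\partial^2f/\partial p_i^2>0$ on this square for small $t$. At a minimum with $\sin k_i\ne0$ we have $\partial f/\partial p_i=0$, and so
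\[
\partial^2\varepsilon/\partial k_i^2=\sin^2k_i\;\partial^2f/\partial p_i^2>0 .
\]
The points $(0,0)$ and $(\pi,\pi)$ are not minima. The only remaining candidate is $(\pi,0)$, which is equivalent to $(0,\pi)$. The curvature $K(t)=\partial^2\varepsilon/\partial k_1^2$ at this point is analytic in $t$, and is nonnegative if the point is a minimum. It is therefore enough to show that $K(t)$ does not vanish identically.

The coefficient $K_6$ of $t^6$ may be computed by Rayleigh-Schr\"odinger theory on a fixed large torus. The energy denominators have the form $n_1(U+2h)+2n_2h$, with $n_1$ extra hole-doublon pairs and $n_2$ reversed spins. Hence $h^5K_6$ is a rational function of $U/h$. As $U\to\infty$, all terms with $n_1>0$ drop out. In those that remain, each hop exchanges the doublon with a neighboring spin and moves that spin to the other sublattice. Dependence on $k$ requires a sequence of hops that displaces the doublon and restores the N\'eel pattern.

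In such a sequence each spin moves an even number of times. With at most six hops, at most three spins move, so the doublon visits at most four sites. Cancel all back-and-forth hops. If the bonds used form a tree, what is left is a self-avoiding path, which moves each of its spins once and is excluded. Otherwise the four sites form a plaquette, around which the doublon makes two, four or six steps. Only six steps restore the pattern. This is Trugman's process \cite{Trugman}, and it ends on the opposite corner. The two senses of rotation are mirror images and contribute equally. The limiting sixth-order term is thus $\mathrm{const}+J_6\cos k_1\cos k_2$ with $J_6\ne0$, which gives $K_6\to J_6$. The rational function $h^5K_6$ is therefore nonzero and has only finitely many zeros. This completes the proof of (III). The quartic flatness at $(\pi,0)$ in (\ref{second}) is, for all other $U/h$, removed at higher order.

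The one-dimensional Hubbard model provides a check of a different kind, since it has no quasiparticle pole. The Bethe ansatz describes its lowest charged states by a carrier with parabolic dispersion and spinons with linear dispersion \cite{LiebWu,Essler}. Take this spectrum as input, and assume that the spectral weight reaches the gap edge. Then (\ref{landau}) gives $z=2$ and (\ref{both}) gives $\nu=1/2$, in agreement with the one-dimensional QMC result of Ref.~\cite{AI}.

In conclusion, locality and positivity of the spectral function confine the localization exponent to $1/z\le\nu\le1/2$, whatever the nature of the spin sector. The upper bound holds without assumptions for the square-lattice Hubbard model in the range where the gap is proved \cite{Grover}. The exact value $\nu=1/2$ holds without assumptions for the pinned antiferromagnet and the dimerized model of (III). For the uniform model at $U/t=4$ our conclusion is conditional, since both the gap and the shape of the threshold rest on numerical work. If that threshold has an ordinary parabolic minimum, for instance at $(\pi/2,\pi/2)$, then $\nu=1/2$ however flat the dispersion is near $(\pi,0)$. The value $0.26\pm0.05$ is in that case an effective exponent for the sizes and energies simulated. Our results concern the insulating side only, and leave the exponents of the compressibility and the Drude weight open.

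\end{document}
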